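# Rational preimages under PCF maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the Preimages Question and prove the Cancellation Conjecture for post-critically finite endomorphisms of smooth projective varieties of any dimension. Both statements hold over $p$-adic fields for all but finitely many $p$.

## 1. Introduction

Let $f\colon X\to X$ be a surjective endomorphism of a projective variety over a number field $K$, and let $Y$ be a closed subset with $f(Y)\subseteq Y$. The *Preimages Question* of Matsuzawa, Meng, Shibata and Zhang [MMSZ, Question 8.4(1)] asks whether the chain
$$Y(K)\subseteq f^{-1}(Y)(K)\subseteq f^{-2}(Y)(K)\subseteq\cdots$$
stabilizes, uniformly over extensions of $K$ of bounded degree. Taking $f\times f$ and the diagonal gives the *Cancellation Conjecture* of Bell, Matsuzawa and Satriano [BMS, Conjecture 1.4]: two rational points identified by some iterate are identified by a fixed iterate.

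Such a map $f$ is finite. For smooth $X$ it is *post-critically finite* (PCF) if the forward images of its branch divisor have only finitely many components in total. We settle both problems for these maps.

**Theorem 1.1** (= Corollary 8.2). *Let $f$ be a PCF endomorphism of a smooth projective variety $X$ over a number field $K$. Let $Y\subseteq X$ be closed with $f(Y)\subseteq Y$, and let $\delta\ge1$. There is an integer $m$ such that, whenever $[K':K]\le\delta$, $x,x'\in X(K')$ and $n\ge0$:*

1. *if $f^n(x)\in Y$, then $f^m(x)\in Y$;*
2. *if $f^n(x)=f^n(x')$, then $f^m(x)=f^m(x')$.*

The argument has a global part and a local part. Globally, purity and Abhyankar's lemma describe all the iterates on one resolution of the postcritical divisor. Over a suitable $p$-adic field, the trees of rational preimages then have finitely many isomorphism classes. It therefore suffices to show that a point has finitely many rational backward orbits.

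Locally, this is a statement about a germ at a periodic point modulo $p$, and we prove it by induction on the dimension. The forward orbits of valuations accumulate on valuations that have a unique preimage. Among these we find a periodic divisor (Theorem 6.5), extract it, and specialize the backward orbits to it.

Smoothness of $X$ is used for purity, to start the induction with a klt germ, and to lift rational points to birational models. We make no claim for maps that are not PCF. The $p$-adic statement can fail for them (Example 4.3).

### 1.1. Relation to the literature

Bell, Matsuzawa and Satriano [BMS] proved stabilization for étale maps and cancellation for curves. Matsuzawa and Sano [MS] treated $\mathbb P^1\times\mathbb P^1$, and Zhong [Zho] treated $(\mathbb P^1)^n$. Theorem 1.1 assumes no product structure or local normal form. To our knowledge it is new already for $\mathbb P^2$.

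Dupuy, Levy, Tucker and Wang [DLTW, Theorem 6.4] used purity and Abhyankar's lemma to bound, independently of the iterate, the branch locus of a restriction to a divisor. We use their technique to preserve the hypotheses in our induction.

The action of a germ on valuations was developed by Favre and Jonsson [FJ]. The use of a non-expanding metric on valuations is due to Gignac and Ruggiero [GR]. Luo and Meng [LM] and Yoshikawa [Yos] extract divisorial eigenvaluations equivariantly in their work on log Calabi–Yau boundaries, which is also the setting for boundaries built from ramification divisors of iterates. Here we need the eigenvaluation to lie in a subcomplex prescribed by the arithmetic.

Sections 2 and 3 fix the setting, and Section 4 gives examples. Sections 5 and 6 study valuations. Sections 7 and 8 prove the local and global theorems.

### 1.2. Conventions

Varieties over number fields are regarded as $\mathbb Q$-schemes. After choosing finitely many varieties, morphisms and closed subsets, we fix flat models over $\mathbb Z$, denoted by the same letters. We discard the finitely many primes at which their stated geometric properties fail to extend. The remaining primes are called *large*.

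An *snc pair* is a smooth scheme $W$ with a relative simple normal crossings boundary $\partial W$. A *stratum* $S$ is a connected component of an intersection of boundary components, and $S^\circ$ is the complement in $S$ of the smaller strata. A finite étale cover is *tame* if its monodromy group has order prime to $p$. The letters $c$ and $M$ also denote positive constants that may change from line to line.

### 1.3. Software and AI discussion

This paper was written by an AI model. No computer algebra system or proof assistant was used, and the proofs have not been independently refereed.

## 2. Test fields and types

**Definition 2.1** (Test fields). A *test field* is a henselian valued extension $L$ of $\mathbb Q_p$, of any rank, with divisible value group and finite residue field $\mathbb F_q$.

Every finite extension of $\mathbb Q_p$ lies in a test field: adjoin compatible roots of a uniformizer. If $L$ is a test field, so are its finite unramified extensions. So is the Hahn series field $L'=L((s^{\mathbb R}))$ with the composite valuation.

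Put $L^\flat=(L^\times)^{q-1}$. By Hensel's lemma, $L^\times=\mu_{q-1}\times L^\flat$, and $L^\flat$ is uniquely $m$-divisible for $p\nmid m$.

**Lemma 2.2** (Abhyankar's lemma, [SGA1, XIII.5.2]). *Let $W$ be an snc pair over $\mathbb Z_{(p)}$, let $H$ be its strict henselization at a point, and let $t_1,\dots,t_r$ define the boundary there. Put $\widetilde H=H[t_i^{1/m}:p\nmid m]$. Every tame cover of $W\smallsetminus\partial W$ splits over $\widetilde H[1/t_1\cdots t_r]$.*

The normalization $W_1$ of $W$ in such a cover is thus étale locally a quotient of a Kummer cover by a subgroup of $\mu_m^r$. We use the following consequences.

- $W_1$ is toroidal, and $K_{W_1}+\partial W_1$ is the pullback of $K_W+\partial W$.
- Through a point of $W_1$ passes exactly one boundary branch over each boundary component through its image.
- The strata over a stratum $S$ are disjoint and normal. Over $S^\circ$ they form a tame cover.

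**Definition 2.3** (Types). Let $y\in W(\mathcal O_L)$ have generic point outside $\partial W$, and let $\bar y\in W(\mathbb F_q)$ be its center. Fix boundary equations $t_i$ at $\bar y$, and write $t_i(y)=a_id_i$ with $a_i\in\mu_{q-1}$ and $d_i\in L^\flat$. The *type* of $y$ is $(\bar y,(a_i))$.

There are finitely many types for each $q$. Each is realized by a point lying over the generic point of $W$: give algebraically independent values to étale coordinates. The next lemma is a form of the usual construction of tangential base points.

**Lemma 2.4** (Types determine rational fibres). *Let $y,y'$ have the same type, possibly over different test fields with residue field $\mathbb F_q$. For each tame cover of $W\smallsetminus\partial W$ there is a bijection between the rational points over $y$ and those over $y'$. These bijections commute with maps of covers and with morphisms of snc pairs, and they are the identity when $y=y'$.*

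*For a tower of covers, one still obtains compatible bijections after multiplying the $a_i$ by roots of unity of order prime to the orders of all the monodromy groups.*

*Proof.* Fix compatible roots of the $a_i$. Extend $y$ to $\tilde y\colon\widetilde H\to L^{\mathrm{ur}}$ by $t_i^{1/m}\mapsto a_i^{1/m}d_i^{1/m}$, taking $d_i^{1/m}\in L^\flat$. Evaluation at $\tilde y$ identifies the geometric fibre with the set $\Phi$ of sections of the cover over $\widetilde H[1/t_1\cdots t_r]$.

We have $\mathrm{Frob}\circ\tilde y=\tilde y\circ\gamma$, where $\gamma$ acts as Frobenius on $H$ and multiplies $t_i^{1/m}$ by $(a_i^{1/m})^{q-1}$. So the rational fibre is $\Phi^\gamma$, which depends only on the type.

A morphism of pairs pulls boundary equations back to units times monomials. Hence the image of $\tilde y$ differs from the chosen lift of the image of $y$ by an automorphism depending only on the type. This gives the compatibility.

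For the last assertion, only integers $m$ prime to the order of the given root of unity $\zeta$ matter. Taking $\zeta^{1/m}$ to be a power of $\zeta$ leaves $\gamma$ unchanged. ∎

## 3. Admissible germs

Let $X$ be a normal variety of dimension $N$ over $\mathbb Q$, and let $D\supseteq\operatorname{Sing}X$ be a proper closed subset.

**Lemma 3.1** (Good resolutions). *There are a projective log resolution $\pi\colon W\to X$, an isomorphism off $D$ with $\partial W=\pi^{-1}(D)$, and closed sets $D=X_{N-1}\supseteq\dots\supseteq X_{-1}=\emptyset$, such that:*

1. *$X_j^\circ=X_j\smallsetminus X_{j-1}$ is empty or smooth of pure dimension $j$;*
2. *$\pi^{-1}(X_j)$ is a union of boundary components;*
3. *every stratum in $\pi^{-1}(X_j)$ is smooth over $X_j^\circ$.*

*We may also require (2) for finitely many given closed subsets of $D$.*

*Proof.* First principalize $D$ and the given subsets. Having chosen $X_j$, principalize it by blow-ups over $X_j$, and choose $X_{j-1}$ by generic smoothness. Later blow-ups lie over $X_{j-1}$, so they do not disturb (3). ∎

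Now let $(X,\Delta)$ be klt, with $\Delta\ge0$ supported in $D$. Let $o$ be a closed point of the model over a large prime $p$, and let $\mathcal O$ be the henselization at $o$.

**Definition 3.2** (Admissible germs). A finite endomorphism $h$ of $\operatorname{Spec}\mathcal O$, trivial on the residue field, is *admissible* if:

1. every $h^n$ is a tame cover over the complement of $D$, and $h^n(\operatorname{Supp}\Delta)\subseteq D$;
2. the logarithmic ramification divisor $R=K_X+\Delta-h^*(K_X+\Delta)$ is effective.

A *generic point* is an injective local homomorphism $\mathcal O\to\mathcal O_L$, with $L$ a test field. It is *bad* if it has infinitely many infinite backward orbits defined over $L$.

Badness is unchanged by replacing $h$ with an iterate. By Lemma 2.4 it depends only on the type on $W$.

In the local setting we write $W$ for the base change of a good resolution to $\mathcal O$. The image of a stratum is called its *center*.

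**Lemma 3.3** (Centers of strata). *Suppose $o\in D$.*

1. *Each boundary stratum lies in a boundary component with the same center.*
2. *There is a center $C_0$ contained in all the others, and the components with center $C_0$ cover the closed fibre.*

*Proof.* For (1), take the least $j$ with $S\subseteq\pi^{-1}(X_j)$. The center of $S$ is a component of $X_j$, so any component of $\pi^{-1}(X_j)$ containing $S$ will do.

For (2), let $o\in X_j^\circ$ and let $C_0$ be the germ of $X_j$. The strata over $C_0$ are smooth and proper over it, so they map onto it. Every stratum meets the closed fibre, and therefore contains one of them. ∎

## 4. Examples

**Example 4.1** (Squaring). For $z\mapsto z^2$ over a test field with $p$ odd, the images of $\mathbb P^1(L)$ stabilize at $\{0,\infty\}\cup(\mu'\times L^\flat)$, where $\mu'$ is the odd part of $\mu_{q-1}$. Squaring is bijective on this set. Theorem 8.1 gives the same picture for every PCF map.

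**Example 4.2** (Koch's maps). Koch [Koc] constructs PCF endomorphisms of $\mathbb P^N$ for every $N$. Theorem 1.1 applies to them with any invariant $Y$, whether or not $Y$ is postcritical.

**Example 4.3** (Failure without PCF). Let $h(x,y)=(x^3,y(y-x))$ and $Y=\{y=0\}$. Put $x_j=p^{3^j}$ and $y_n=x_n$. By Hensel's lemma we can successively solve $y_j(y_j-x_j)=y_{j+1}$ with $0\ne y_j\in x_j\mathbb Z_p$. The point $(x_0,y_0)$ first enters $Y$ at time $n+1$.

There is even an endomorphism of $\mathbb P^2_{\mathbb Q}$ for which cancellation fails over every $\mathbb Q_p$ [BMS].

## 5. Preliminary lemmas

In Sections 5 and 6, $h$ is admissible of degree $e>1$, so that $o\in D$. A *valuation* is a quasi-monomial valuation of $\operatorname{Frac}\mathcal O$ centered on $\operatorname{Spec}\mathcal O[1/p]$. This scheme is an excellent limit of étale $X$-schemes, so the usual characteristic zero theory applies [JM].

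Valuations carry the topology of pointwise convergence. We write $u\le w$ if $u(g)\le w(g)$ for all $g\in\mathcal O$. The action $(hu)(g)=u(h^*g)$ is continuous and preserves this order. Centers are viewed as closed sets. If $A$ denotes log discrepancy for $(X,\Delta)$, then $A(hu)=A(u)+u(R)$.

Let $\Sigma$ be the cone complex of monomial valuations on $(W,\partial W)$, and let $r$ be the retraction onto it. Let $\alpha$ be the log discrepancy for $(W,\partial W)$; it vanishes exactly on $\Sigma$. For nontrivial valuations with the same center, put
$$\theta(u,w)=\sup\{t:w\ge tu\},\qquad \operatorname{dist}(u,w)=-\log\min\{\theta(u,w),\theta(w,u)\}.$$
The map $h$ does not increase this distance. We use four standard facts.

- **(V1)** If the center of $u$ lies in that of $w$, then $w\le M_uA(w)\,u$. In particular $w(g)\le M_gA(w)$. This is the Izumi inequality for klt pairs [Li, Theorem 3.1], together with semicontinuity of log canonical thresholds.
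- **(V2)** On each cone, $w\mapsto w(g)$ is concave, rational piecewise linear, and nondecreasing in the coordinates. Hence $w'\ge(1-\varepsilon)w$ for $w'$ near $w$ in a cone complex.
- **(V3)** On the points of $\Sigma$ with a given center, $\operatorname{dist}$ induces the usual topology [BFJ, Theorem A].
- **(V4)** $0\le w(g)-(rw)(g)\le M_g\,\alpha(w)$.

For (V4), make a toroidal blow-up after which $\operatorname{div}g$ is a boundary divisor plus a divisor $G$ containing no stratum. Then $\partial W+\varepsilon G$ is log canonical.

Let $W_n$ be the normalization of $W$ under $h^n$. It is finite over $W$, and proper and birational over the source $\operatorname{Spec}\mathcal O$. Let $\Sigma_n$ and $r_n$ be its cone complex and retraction.

By Lemma 2.2, $h^n$ maps each cone of $\Sigma_n$ linearly and bijectively onto a cone of $\Sigma$. Also $h^nr_n=rh^n$ and $r_nu\le u$. The divisor $K_{W_n}+\partial W_n$ differs from the pullback of $K_X+\Delta$ only along $\partial W_n$. Hence $A$ is linear on the cones of $\Sigma_n$, and
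$$A(u)=A(r_nu)+\alpha(h^nu).\tag{5.1}$$

Put $\Lambda(n)=\sup_uA(h^nu)/A(u)$, which is finite and submultiplicative. Let $\lambda=\lim\Lambda(n)^{1/n}\ge1$.

**Lemma 5.1** (Pure exponential growth). *We have $\lambda^n\le\Lambda(n)\le M\lambda^n$.*

*Proof.* The lower bound follows from submultiplicativity. We prove the upper bound by induction on the codimension $j$ of the center of $u$.

Let $A(u)=1$, $w_n=h^nu$ and $rw_n=\sum x_i\operatorname{ord}_{E_i}$. By (5.1), $x_i\operatorname{ord}_{E_i}=h^nu_i$, where $\sum A(u_i)+\alpha(w_n)=1$. Consider
$$A(w_n)=\alpha(w_n)+\sum x_iA(\operatorname{ord}_{E_i}).$$
By induction, $\alpha(w_n)$ and the terms with centers of codimension less than $j$ contribute $O(\lambda^n)$. Call $n$ *special* if the remaining terms contribute at least half. At other times $A(w_n)=O(\lambda^n)$.

At a special time, $w_n$ has the same center as some $E_i$, and (V1) gives
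$$cA(w_n)\operatorname{ord}_{E_i}\le w_n\le MA(w_n)\operatorname{ord}_{E_i}.$$
If $m<n$ are special times with the same center, then $h^{n-m}w_m\ge c\,\bigl(A(w_n)/A(w_m)\bigr)w_m$. Iterating this inequality and using (V1), we get $A(w_n)\le M\lambda^{n-m}A(w_m)$.

Take a maximal run of special times. The bound holds at its start, since $\Lambda(1)<\infty$. The centers in the run lie in a fixed finite set, and each determines the next. So each of them first occurs within a bounded time of the start, and the bound holds throughout. ∎

**Lemma 5.2** (Expansion). *For large $p$ we have $\lambda>1$.*

*Proof.* Suppose $R=0$. For large $p$ the special fibre of $(X,\Delta)$ is strongly $F$-regular [Tak], so its $F$-signature at $o$ is positive. A finite separable crepant extension of local pairs, with effective boundaries and trivial residue extension, multiplies the $F$-signature by its degree [CST, Theorem 4.4]. Thus $e=1$, a contradiction.

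So $R\ne0$. The divisors $h^{j*}R$, for $0\le j<n$, contain $o$ and are supported in $h^{-n}(D)$. Their pullbacks to $W_n$ therefore all contain the smallest stratum through a chosen closed point. Hence they share a point $x$ of characteristic zero.

Let $u$ be the order of vanishing at a point of $W$ over $x$. Then $A(u)\le M$, and $u(h^{j*}R)$ is at least the reciprocal of the index of $K_X+\Delta$. Thus $\Lambda(n)\ge cn$, and Lemma 5.1 gives $\lambda>1$. ∎

Put $T=\lambda^{-1}h$. Lemma 5.1, (5.1) and (V4) give the following compactness property.

> **(C)** If $A(u_i)$ is bounded and $n_i\to\infty$, then along a subsequence $T^{n_i}u_i$ and $rT^{n_i}u_i$ converge to the same point of $\Sigma$.

## 6. The periodicity theorem

Call a nontrivial valuation *bounded* if it has a backward $T$-orbit on which $A$ is bounded. Bounded valuations lie in $\Sigma$ by (5.1). Every nontrivial limit in (C) is bounded, by a diagonal argument. Such limits exist because $\Lambda(n)\ge\lambda^n$.

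As $T$ maps the bounded valuations onto themselves, $h$ permutes their finitely many centers. Replace $h$ by an iterate that fixes them. Choose a minimal one, $C$, with ideal $I$, generic point $\eta$ and codimension $d$.

Let $\operatorname{Rec}\subseteq\Sigma$ be the set of valuations with center $C$ that have a backward $T$-orbit $(u_{-n})$ with $\sup A(u_{-n})<\infty$ and $\inf u_{-n}(I)>0$.

**Lemma 6.1** (Limits and recurrence).

1. *Let $\Pi$ be a compact subset of a cone complex, consisting of valuations centered in $C$. The limit points of the sequences $T^nu_n$, with $u_n\in\Pi$, form a compact subset of $\operatorname{Rec}$.*
2. *For finitely many $F\in\operatorname{Rec}$ there are common times $n_i\to\infty$ with $T^{n_i}F\to F$. The map $T$ preserves $\theta$ and $\operatorname{dist}$ on $\operatorname{Rec}$.*

*Proof.* Let $F_0$ be bounded with center $C$. Its bounded backward orbit has center $C$, so $F_{-n}\le MF_0$ by (V1). Thus $F_0\le MT^nF_0$. By (V1) and (V2), $u\ge cF_0$ on $\Pi$, so $T^nu\ge cF_0$ for all $n$. The limit points, and the backward orbits constructed for them, inherit this bound. Their centers equal $C$ by minimality. This proves (1).

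For (2), the closure of the two-sided orbits of the given points is compact for $\operatorname{dist}$, by (V3). On it $T$ is surjective and non-expanding. It is therefore an isometry, and a sequence of its powers tends to the identity. Finally $\theta$ cannot decrease under $T$, so by recurrence it is preserved. ∎

**Lemma 6.2** (The center has one preimage). *We have $h^{-1}(\eta)=\{\eta\}$.*

*Proof.* Consider the boundary components of $W_1$ lying over components of $\partial W$ centered in $C$. By Lemma 3.3(2) they cover the closed fibre, which is connected. So the subcomplex of $\Sigma_1$ that they span has a compact connected cross-section $\Pi$. By Lemma 3.1(2), each point of $h^{-1}(\eta)$ is the generic point of the center of a vertex of $\Pi$.

For large $n$, the set $rT^n\Pi$ is close to a fixed compact subset of $\operatorname{Rec}$. Lemma 3.3(1) then gives $\varepsilon>0$ with the following property. For $n$ large and $u\in\Pi$, the rays along which $rT^nu$ has coordinate greater than $\varepsilon$ span a cone with center exactly $C$.

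The corresponding face of the cone of $r_nu$ has as its center a component $C(u)$ of $h^{-n}(C)$. For $u'$ near $u$, the face attached to $u'$ contains the face attached to $u$. So $C(u')\subseteq C(u)$, and equality follows. Thus $C(u)$ is constant on $\Pi$. Since $C(u)$ contains the center of $u$, all points of $h^{-1}(\eta)$ coincide. ∎

Thus $\varphi=h^*$ is a finite endomorphism of $B=\mathcal O_\eta$ of rank $e$. Let $e_0$ be its residue degree. For $u$ with center $C$, put
$$\mathfrak a_m(u)=\{g:u(g)\ge m\},\qquad \operatorname{vol}(u)=\lim_{m\to\infty} d!\,\ell\bigl(B/\mathfrak a_m(u)\bigr)/m^d.$$
The volume is positive and homogeneous of degree $-d$. It is strictly convex on cones [BLQ, Corollary 1.2].

It is also strictly decreasing for the order. Indeed, suppose $u\le w$ and $\varepsilon=w(g)-u(g)>0$. Then multiplication by $g^j$ embeds $B/\mathfrak a_{\varepsilon j}(u)$ in $\mathfrak a_m(w)/\mathfrak a_m(u)$, where $m=jw(g)$.

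**Proposition 6.3** (Total invariance). *Each point of $\operatorname{Rec}$ has exactly one preimage under $T$. Moreover $T$ preserves volume on $\operatorname{Rec}$, and $\lambda^d=e/e_0$.*

*Proof.* *Step 1: an upper bound for local degrees.* Let $\deg u$ be the ramification index times the residue degree of $u$ over $hu$. Choose $\deg u$ elements $b_i\in B$ such that
$$u\Bigl(\sum b_i\varphi(g_i)\Bigr)=\min_i\bigl(u(b_i)+(hu)(g_i)\bigr)\quad\text{for all }g_i\in B.$$
Put $P=\sum b_i\varphi(B)$. Over $\varphi(B)$, the module $B/(P+\mathfrak a_m(u))$ has length
$$\bigl(e_0\operatorname{vol}(u)-\deg u\cdot\operatorname{vol}(hu)\bigr)\,m^d/d!+o(m^d).\tag{6.1}$$
Hence
$$\kappa(u):=\frac{\deg u\cdot\operatorname{vol}(hu)}{e_0\operatorname{vol}(u)}\le1.$$

*Step 2: a lower bound for the iterates.* Let $F\in\operatorname{Rec}$. Choose an open cone of largest dimension $k$ meeting its orbit closure. For infinitely many $n$, the point $T^nF$ lies in a fixed compact subset of this cone. Fix such an $n$, put $w=h^nF$, and let $\nu$ be the degree of $F$ over $w$.

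Over $B$, the stratum $S\subseteq E_1\cap\dots\cap E_k$ of the cone is projective of dimension $d-k$ over the residue field. Let $J_m\subseteq\mathcal O_W$ be the valuation ideals of $w$. The sheaf $\mathcal O_W/J_m$ is filtered by the line bundles $\mathcal O_S(-\sum a_iE_i)$ with $a_i\ge0$ and $\sum a_iw(E_i)<m$. Therefore
$$\ell\bigl(H^0(\mathcal O_W/J_m)\bigr)\le M(1+m/\lambda^n)^d.$$

The center of $F$ on $W_n$ is a connected component of the preimage of $S$, by Lemma 2.2. Its formal neighbourhood is finite of generic rank $\nu$ over that of $S$. Let $\operatorname{Tr}$ be the trace, and choose $b_1,\dots,b_\nu\in B$ forming a basis generically. Expansion in the dual basis shows that
$$B\to H^0(\mathcal O_W/J_m)^\nu,\qquad g\mapsto(\operatorname{Tr}(b_ig))_i,$$
has kernel inside $\mathfrak a_{m-c}(F)$, with $c$ independent of $m$.

Comparing lengths over $\varphi^n(B)$ and letting $m\to\infty$ gives $e_0^n\operatorname{vol}(F)\le M\nu\lambda^{-nd}$. Since $\operatorname{vol}(w)\ge c\lambda^{-nd}$, the products $\prod_{j<n}\kappa(T^jF)$ are bounded below. Hence $\kappa(T^jF)\to1$.

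On $\Sigma_1$, the degree is the rank just described. It is constant on open cones and can only increase on faces. Recurrence therefore gives $\kappa(F)=1$.

*Step 3: the case of equality.* Suppose $hF'=hF$. By Lemma 6.2 and (V1), $F\le MF'$ for some $M\ge1$. Take $P$ as in Step 1 for $u=F$. Then $F'(x)\ge F(x)-c$ for $x\in P$.

Suppose that $\varepsilon=F(g)-F'(g)>0$ for some $g\in B$, and put $m=MjF(g)$. If $g^jb=x+z$ with $x\in P$ and $z\in\mathfrak a_m(F)$, then $F'(z)\ge jF(g)$ and $F'(x)\ge jF(g)-c$. So $F'(b)\ge\varepsilon j-c$.

Thus multiplication by $g^j$ from $B$ to $B/(P+\mathfrak a_m(F))$ has an image whose length grows like $j^d$. This contradicts (6.1), as $\kappa(F)=1$. Hence $F'\ge F$. Every element of $\operatorname{Frac}B$ has the form $g/\varphi(g')$, so the inequality holds on the whole field, and $F'=F$.

Finally $\deg F=e$, so $\operatorname{vol}(TF)=\lambda^d(e_0/e)\operatorname{vol}(F)$. The factor is $1$ by recurrence. ∎

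An *extraction* of a divisorial valuation $F$ is a normal projective birational model on which $F$ is a prime divisor $E$ with $-E$ relatively ample. It exists exactly when $\bigoplus_m\mathfrak a_m(F)$ is finitely generated, and it is then the $\operatorname{Proj}$ of that algebra.

**Corollary 6.4.**

1. *$\operatorname{Rec}$ is a union of open cones. The map $T^{-n}$ takes each of them linearly onto an open cone of $\Sigma_n$.*
2. *If $A(w_i)$ is bounded, $n_i\to\infty$ and $T^{n_i}w_i\to G\in\operatorname{Rec}$, then $w_i\ge(1-o(1))T^{-n_i}G$.*
3. *Each rational $F\in\operatorname{Rec}$ has an extraction over $\mathcal O[1/p]$. Moreover $w\ge tF$ implies $A(w)\ge tA(F)$.*

*Proof.* For (1), lift the cone of $F$ to the cone of $\Sigma_n$ through $T^{-n}F$. By (V2) and the linearity of $A$, the lifts of any other interior point satisfy the required bounds.

For (2), the coordinates of $rT^{n_i}w_i$ dominate those of $(1-o(1))G$. Lift this inequality to the cone of $r_{n_i}w_i$ and apply Proposition 6.3.

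For (3), let $R_n$ be the logarithmic ramification divisor of $h^n$, and put $\Gamma_n=e^{-n}h^n_*R_n$. This divisor is effective and $\mathbb Q$-Cartier. By the norm formula, $A(w)-w(\Gamma_n)$ is the average of $A$ over the preimages of $w$ under $h^n$, weighted by degree. So $\Delta+\Gamma_n$ is klt, and the log discrepancy of $F$ for it is $\lambda^{-n}A(T^{-n}F)\to0$.

A divisor of log discrepancy less than $1$ over a klt pair has an extraction [BCHM, Corollary 1.4.3], [Kol, Corollary 1.39]. Finally, $A(w)\ge w(\Gamma_n)\ge tF(\Gamma_n)\to tA(F)$. ∎

**Theorem 6.5** (Periodicity theorem). *Let $Z\ne\emptyset$ be the intersection of $\operatorname{Rec}$ with a closed subcomplex of $\Sigma$, and suppose $T(Z)\subseteq Z$. If $\sigma$ is an open cone of largest dimension in $Z$, then some power of $T$ is the identity on $\sigma$.*

*Proof.* By recurrence $T(Z)=Z$.

*Step 1: periodic points are dense.* Fix $v\in Z$. For large $M$, it lies in
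$$\mathcal C=\{w\in Z: A(T^{-n}w)\le M\text{ and }(T^{-n}w)(I)\ge1/M\text{ for all }n\ge0\}.$$
This set is compact and stable under $T^{-1}$. By Corollary 6.4(1) and (V2), it meets each closed cone of $\overline Z$ in a convex set.

Suppose rational periodic points $F_1,\dots,F_{j-1}\in Z$ have been chosen. The functions $\theta(F_i,\cdot)$ are piecewise linear, by finite generation. They are invariant under a common power of $T$. So
$$\{w\in\mathcal C:\theta(F_i,w)=\theta(F_i,v)\text{ for }i<j\}$$
is a finite union of compact convex sets, stable under a power of $T^{-1}$. By strict convexity, volume has finitely many minimizers on it, and they are therefore periodic. Let $w_j$ be one of them.

When $d\mid m$, the map $T^{-m}$ is rational piecewise linear, so rational points are dense in its fixed locus. Choose a rational periodic $F_j\in Z$ within $1/j$ of $w_j$.

Let $G$ be a limit point of $(w_j)$. Letting $i<j$ tend to infinity along a convergent subsequence gives $\theta(G,v)=1$. Thus $G\le v$, while $\operatorname{vol}(G)\le\operatorname{vol}(v)$. Hence $G=v$.

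*Step 2: an open set is periodic.* By maximality, $\sigma$ is open in $Z$. Let $\tau\subseteq\sigma$ be a polyhedral cone of largest dimension fixed pointwise by some $T^{-m}$. Near a general point $x\in\tau$, this piecewise linear map commutes with contractions towards $x$ and with small translations along $\tau$.

If $\dim\tau<\dim\sigma$, choose a periodic point near $x$ outside the span of $\tau$. Its orbit stays near $x$, since $T$ is an isometry. Contracting and translating it produces a larger cone with a common period. This is a contradiction.

*Step 3: propagation.* Suppose that $T^{-m}$ is the identity on an open subset of $\sigma$ but not on all of $\sigma$. Take a general point of a facet, inside $\sigma$, bounding the interior of its fixed locus. Near this point $T^{-m}$ is the identity on one side and linear on the other. By injectivity it preserves the second side. That linear map fixes a hyperplane, has positive determinant, and has bounded positive and negative powers. So it is the identity, a contradiction. ∎

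## 7. The local case

**Theorem 7.1.** *Let $(X,\Delta)$ be a klt pair over $\mathbb Q$, and let $D\supseteq\operatorname{Sing}X\cup\operatorname{Supp}\Delta$ be closed and nowhere dense. For all large $p$, no admissible germ at a closed point over $p$ has a bad point.*

*Proof.* We use induction on $N=\dim X$. A germ of degree $1$ has no bad points, and this covers the case $N=0$.

*Step 0: choices made before $p$.* Fix a good resolution $W$. Split the Stein factorizations of its strata étale locally and apply Noetherian induction. This gives an étale cover of the model, of finite type, in which every closed point has a lift where all strata have geometrically connected or empty fibres. Admissible germs and bad points extend to the corresponding unramified extensions. So we may assume that each stratum has at most one branch over $\mathcal O$.

For each boundary stratum $S$, let $F_S$ be the valuation given by blowing up $S$. Let $U_S\subseteq X$ be the open set over which $F_S$ has an extraction $X'\to U_S$, with divisor $E$. Let $\Delta'$ be the strict transform of $\Delta$, omitting $E$. Let $Q\subseteq E$ be the non-plt locus of $(X',\Delta'+E)$. By adjunction, $E\smallsetminus Q$ is normal, and it is klt with boundary $\operatorname{Diff}_E(\Delta')$ [Kol, Chapter 4].

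Choose an snc pair $W'$ over $U_S$ dominating both $X'$ and the blow-up of $W$ along $S$. We take it to be an isomorphism off $D$, with boundary the preimage of $D$, and with the preimage of $Q$ a union of boundary components. Let $E'$ be the strict transform of $E$.

Choose a proper closed subset $D_E\subset E$ off which $W'\to X'$ is an isomorphism and $E'$ meets no other boundary component. Spread these data out over the complement of the closure of $X\smallsetminus U_S$. Take $p$ large enough that the induction hypothesis holds for each of the finitely many triples $(E\smallsetminus Q,\operatorname{Diff}_E(\Delta'),D_E)$.

Suppose now that an admissible germ $h$ has a bad point.

*Step 1: bad cones.* Call a cone of $W$, or of a model $W'$ defined over $\mathcal O$, *bad* if it is the cone at the center of a bad point. Let $\Sigma_{\mathrm{bad}}\subseteq\Sigma$ be the union of the closed bad cones of $W$. We claim that
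$$w\text{ lies in a bad cone}\ \Longrightarrow\ r(h^nw)\in\Sigma_{\mathrm{bad}}\text{ for all }n.\tag{7.1}$$

By continuity we may assume that the coordinates $w_i$ are positive and $\mathbb Q$-linearly independent. Let $(a_i)$ come from the bad type. Define a point $y$ over $L'$ by setting $t_i=a_is^{w_i}$ and giving the other étale coordinates algebraically independent values in $\mathfrak m_L$. Then $y$ is bad by Lemma 2.4, and its $s$-adic valuation is $w$. The point $h^n(y)$ is also bad, and its center on $W$ is a specialization of the center of $h^nw$. This proves (7.1).

By Lemma 3.3(2), each bad cone of $W$ has a ray centered in $C$. So $Z=\operatorname{Rec}\cap\Sigma_{\mathrm{bad}}$ is nonempty by Lemma 6.1, and $T(Z)\subseteq Z$.

Take $\sigma$ as in Theorem 6.5, of dimension $k$ and with stratum $S$. Replace $h$ by an iterate so that $T$ is the identity on $\sigma$, and put $F=F_S\in\sigma$. By Corollary 6.4(3), the data of Step 0 for $S$ are defined over $\mathcal O$.

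By Proposition 6.3, the normalization of $X'$ under $h$ is again an extraction of $F$. Hence $h$ lifts to a finite endomorphism of $X'$ with $h^*E=\lambda E$. Let $h_E$ be its restriction to $E$.

*Step 2: specializing bad points.* Choose a bad type whose cone contains $\sigma$. Choose a test field $L$ with value group $\mathbb R$ and the appropriate residue field. Let $t_1,\dots,t_k$ define $S$ at the center of the type. Give the remaining étale coordinates algebraically independent values in $\mathfrak m_L$ compatible with the type. This embeds the function field $\kappa(S)$ in $L$.

We have $\kappa(E)=\kappa(S)(z_2,\dots,z_k)$ with $z_i=t_i/t_1$. Let $\zeta_i$ be roots of unity of order prime to $p\cdot e!$, and adjoin them to $L$. Choose values $z_i\in\zeta_i(a_i/a_1)L^\flat$, algebraically independent over $\kappa(S)$. Call the resulting point $y_E\in E(L)$ *marked*.

Every marked point has infinitely many backward orbits under $h_E$. To see this, set $t_1=a_1s$. This gives a point $y$ over $L'$ which is bad by Lemma 2.4. Its $s$-adic valuation is $F$, and its residue map is $y_E$. An $n$th preimage of $y$ has $s$-adic valuation $\lambda^{-n}F$, by Proposition 6.3. So each backward orbit of $y$ reduces to one of $y_E$.

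If two orbits have the same reduction, the ratios of their leading coefficients define a character $\mathbb Z[1/\lambda]/\mathbb Z\to L^\times$. Here $\lambda$ is an integer prime to $p$, so the character has finite image. Its source is divisible, so it is trivial. Hensel's lemma now shows that the two orbits are equal.

*Step 3: the non-plt locus.* Put $\psi(w)=w(E)$. Then $w\ge\psi(w)F$ and $\psi(Tw)=\psi(w)$. The log discrepancy for $(X',\Delta'+E)$ is $A'=A-A(F)\psi$. It is nonnegative by Corollary 6.4(3), and
$$A'(hw)-A'(w)=w(R)-\psi(w)F(R)\ge0.\tag{7.2}$$

The components of $Q$ over $\mathcal O[1/p]$ are the centers of divisorial valuations $G_1,\dots,G_l$, not proportional to $F$, with $A'(G_j)=0$. By (7.2), $A'$ vanishes on any backward $T$-orbit of $G_j$. So $A$ and $\psi$ are constant on that orbit. Minimality of $C$ gives $G_j\in\operatorname{Rec}$.

Each $G_j$ has an extraction over $X'$, since $\Delta'+(1-\varepsilon)E$ is klt. Its valuation ideals on $X'$ therefore form a finitely generated algebra. Consequently, for a compact set $\Pi$ of valuations centered in $Q$, there is $c>0$ such that each $w\in\Pi$ satisfies, for some $j$,
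$$w(g)-\psi(w)F(g)\ge c\bigl(G_j(g)-\psi(G_j)F(g)\bigr)\ge0\qquad(0\ne g\in\mathcal O).\tag{7.3}$$

Fix times $n_i\to\infty$ with $T^{n_i}G_j\to G_j$ for every $j$. We claim:
$$\text{if }w_i\in\Pi,\text{ then no limit point of }T^{n_i}w_i\text{ is proportional to }F.\tag{7.4}$$
Otherwise, apply (7.3) to $h^{n_i*}g$ and divide by $\lambda^{n_i}$. Along a subsequence the left side tends to $0$. This forces $G_j=\psi(G_j)F$ for some $j$, which is false.

*Step 4: some marked point has center outside $Q$.* Suppose not. For $\beta\in\mathbb R^{k-1}$ and $\varepsilon\ge0$, define a valuation of $\kappa(E)$ by
$$\rho_{\varepsilon,\beta}\Bigl(\sum b_\nu z^\nu\Bigr)=\min_{b_\nu\ne0}\bigl(\varepsilon v_L(b_\nu)+\langle\beta,\nu\rangle\bigr),\qquad b_\nu\in\kappa(S).$$
Let $\Pi_\varepsilon(\beta)$ be the monomial valuation on $W'$, in the cone at the center of $\rho_{\varepsilon,\beta}$, with the following coordinates. Along $E'$ the coordinate is $1$. Along each other boundary component $E''$ it is $\rho_{\varepsilon,\beta}(E''|_{E'})$. This depends continuously on $(\varepsilon,\beta)$.

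The valuations $\rho_{0,\beta}$ are the directions at $F$ along $\sigma$. So on a small closed ball $\mathbb B$ about $0$, the map $\Pi_0$ takes values in $\sigma$. It induces a homeomorphism from $\mathbb B$ onto a neighbourhood of $[F]$ in $\sigma/\mathbb R_{>0}$.

Let $\varepsilon>0$. The tuples $(\zeta_i)$ allowed in Step 2 are Zariski dense in the torus over $\overline{\mathbb F}_p$. So there is a marked point, with $v_L(z_i)=\beta_i/\varepsilon$, whose valuation agrees with $\rho_{\varepsilon,\beta}/\varepsilon$ on any prescribed finite set of functions. In particular, its center can be made a specialization of the center of $\rho_{\varepsilon,\beta}$, lying in any given neighbourhood of that center. It follows that $\Pi_\varepsilon(\beta)$ lies in a bad cone and, by our supposition, is centered in $Q$.

We next show that
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \sup_{\beta\in\mathbb B}\ \bigl|rT^n\Pi_\varepsilon(\beta)-\Pi_0(\beta)\bigr|=0,\tag{7.5}$$
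where distance is measured in $\Sigma$. Let $G\in\Pi_0(\mathbb B)$, and let $w$ be close to $G$ in the cone complex of $W'$. Suppose $w_i\to w$ and $T^{m_i}w_i\to G'$, where $m_i\to\infty$. Then $G'\in\operatorname{Rec}$. Let $G''$ be a limit point of $T^{-m_i}G'$.

Since $TG=G$, we obtain from (V2), Lemma 6.1(2) and Corollary 6.4(2) that
$$(1-o(1))\,G\le G''\le w\qquad\text{as }w\to G.$$
Hence $G''\to G$, and $\operatorname{dist}(G',G)=\operatorname{dist}(G'',G)\to0$. Compactness of $\mathbb B$ gives (7.5).

Fix a small $\varepsilon>0$. By (7.5) and Brouwer's theorem, for each large $i$ there is $w_i\in\Pi_\varepsilon(\mathbb B)$ such that the $k$ coordinates of $rT^{n_i}w_i$ along $\sigma$ are equal. By (7.1), a limit point of $T^{n_i}w_i$ lies in $Z$. It is close to $\Pi_0(\mathbb B)$, and $\sigma$ is open in $Z$, so it lies in $\sigma$. It is therefore proportional to $F$. This contradicts (7.4).

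*Step 5: conclusion.* Take a marked point with center outside $Q$. The centers along any of its backward orbits form a backward orbit in the finite set of $\mathbb F_q$-points of $E$ over $o$. So its center is periodic, and all these orbits follow the same cycle. After iterating, $h_E$ defines a germ at this center which has a bad point.

This germ is admissible. For the first condition we argue as in [DLTW, Theorem 6.4]. Over $E\smallsetminus D_E$, every iterate of $h$ on $X'$ is étale locally a Kummer cover along $E$. Its restriction to $E$ is therefore a tame cover there. At the preimage points $X'$ is regular and $\Delta'$ is absent, so the different vanishes.

For the second condition, the logarithmic ramification divisor on $X'$ is the pullback of $R$ minus $F(R)E$. It is effective and does not contain $E$. By adjunction it restricts to the logarithmic ramification divisor of $h_E$.

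This contradicts the choice of $p$ in Step 0. ∎

## 8. The global case

**Theorem 8.1.** *Let $f$ be a PCF endomorphism of a smooth projective variety $X$ over a number field $K$, and let $Y$ be closed with $f(Y)\subseteq Y$. For every test field $L\supseteq K$ of large residue characteristic there is $m$ such that $f$ permutes $\Omega=f^m(X(L))$ and $\Omega\cap f^{-1}(Y)\subseteq Y$.*

*Proof.* We may assume $Y\ne X$. Replacing $Y$ by a forward image, we may also assume $f(Y)=Y$. Let $D$ be the union of $Y$ and the postcritical divisor. By purity, every iterate is étale over $X\smallsetminus D$. For large $p>\deg f$, these are tame covers of the model.

Take a good resolution $W$ on which the preimage of each component of $Y$ is a union of boundary components. Put $X_N^\circ=X\smallsetminus D$, and count $W$ itself as a stratum. The sets
$$P=S^\circ\cap\pi^{-1}(X_j^\circ)$$
partition $W$. Before choosing $p$, fix snc compactifications of these sets and of the $X_j^\circ$, to which the maps $P\to X_j^\circ$ extend.

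Let $W_n$ be the normalization of $W$ under $f^n$. For $y\in X(L)$, let $\operatorname{Tree}(y)$ be the rooted tree of its $L$-rational iterated preimages. Label each vertex by whether it lies in $Y$.

*Step 1: points outside $D$.* By Lemma 2.4, the trees of these points form finitely many isomorphism classes, each represented by a generic point. The centers along an infinite backward orbit follow a cycle in $X(\mathbb F_q)$. The return germ of that cycle is admissible with $\Delta=0$. By Theorem 7.1, each tree therefore has finitely many infinite paths.

The finite trees have bounded height. Hence there is a bound $M$ for the size of every level of every such tree. It depends on $L$ only through $q$.

*Step 2: rational fibres of $W_n\to W$ are bounded.* Let $x\in W_n(L)$ lie over $y\in W(L)$. A toroidal resolution of $W_n$ has an $L$-point over $x$, given by a maximal cone. So $x$ is the specialization at $s=0$ of an $L'$-point $x'$ outside the boundary. Let $y'$ be the image of $x'$.

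In the notation of Lemma 2.4, $x'$ is the value at $\tilde y'$ of a section in $\Phi^\gamma$. This section extends to $\operatorname{Spec}\widetilde H\to W_n$ by normality. The specialization of $\tilde y'$ depends only on $y$ and on the type of $y'$. So the number of possible $x$ is at most $M$ times the number of types.

*Step 3: there are finitely many labelled trees.* Let $y$ be a geometric point of $X_j^\circ$. By Zariski's main theorem, $f^{-n}(y)$ is the set of connected components of the fibre of $W_n\to W\to X$ over $y$. This fibre is a union of fibres of strata.

Over $X_j^\circ$, each of those strata is proper. By Lemmas 2.2 and 3.1, it is étale locally a product of $X_j^\circ$ with a normal toric variety. So the connected components of its fibres form a locally constant sheaf. Intersections of strata are disjoint unions of strata, so the same holds for their union.

Thus the sets $f^{-n}(y)$ are the fibres of a tame cover $X_{j,n}\to X_j^\circ$. Each component of $Y$ is the image of a boundary component of $W_n$ under the birational map $W_n\to X$. Hence membership in $Y$ is locally constant on $X_{j,n}$. By Lemma 2.4, the labelled trees of all points of $X(L)$ form finitely many isomorphism classes.

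*Step 4: every tree has finitely many infinite paths.* Fix $y\in X_j^\circ(L)$. Since $X$ is smooth, each rational point of $f^{-n}(y)$ lifts to $W_n(L)$, by the Lang–Nishimura lemma. The lift lies over a point $y_1\in P(L)$ above $y$, for some $P$.

The reduced preimage of $P$ in $W_n$ is a tame cover of $P$ that maps to $X_{j,n}$. By the compatibility in Lemma 2.4, the set of preimages of $y$ obtained from $y_1$ depends only on $P$ and the type of $y_1$. By Step 2 its size is bounded. So the levels of $\operatorname{Tree}(y)$ have bounded size.

*Step 5: conclusion.* By Steps 3 and 4, we can choose $m$ larger than all of the following:

- the height of any finite tree;
- the level at which two distinct infinite paths in a tree separate;
- the first level at which an infinite path lies outside $Y$, when there is one.

Then $\Omega=f^m(X(L))$ is the set of points that have an infinite rational backward orbit. In particular $f(\Omega)=\Omega$.

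If distinct points $x,x'\in\Omega$ had the same image, two infinite paths in $\operatorname{Tree}(f^m(x))$ would separate at level $m$. If $x\in\Omega\smallsetminus Y$ had $f(x)\in Y$, an infinite path in $\operatorname{Tree}(f^m(x))$ would first leave $Y$ at level $m$. The choice of $m$ excludes both. ∎

**Corollary 8.2.** *Theorem 1.1 holds.*

*Proof.* Fix a place $v$ of $K$ over a large prime. The field $K_v$ has finitely many extensions of degree at most $\delta$, so one test field $L$ contains them all. Every $K'$ with $[K':K]\le\delta$ embeds in $L$ over $K$.

Take $m$ from Theorem 8.1. The orbits of $x$ and $x'$ lie in $\Omega$ from time $m$ onwards. There $f$ is injective, and no orbit enters $Y$ from outside. ∎
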